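\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\cp}{\capp_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A variational proof of the Cartan, Choquet and Kellogg properties
on metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}. We give a short proof of the Cartan property for the
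$p$-fine topology, $1<p<\infty$, in complete doubling metric measure spaces
with a $p$-Poincar\'e inequality. It compares the energies of a few truncated
functions and needs no equation, Riesz measure or Wolff potential.
It therefore applies both to Cheeger superharmonic functions and to
superharmonic functions based on upper gradients. The Choquet and fine Kellogg
properties follow, as does the necessity of the Wiener criterion in both theories.}

\bigskip

\noindent{\small \emph{Key words and phrases}:
capacitary potential, Cartan property, Choquet property, fine Kellogg property,
metric space, obstacle problem, thin set, upper gradient, Wiener criterion.}

\section{Introduction}

Our purpose is to derive the Cartan property directly from the minimizing
property of capacitary potentials. We work with $1<p<\infty$ in a complete
metric space $X$ whose measure $\mu$ is doubling and supports a
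$p$-Poincar\'e inequality.

The Cartan property says that thinness, which is defined by a Wiener integral,
can be detected by a single superharmonic function. For $p$-superharmonic
functions on $\R^n$ it is due to Kilpel\"ainen--Mal\'y~\cite{KiMa}, and in the
weighted case to Mikkonen~\cite{Mik}. On metric spaces there are two theories
of superharmonic functions, one based on upper gradients and the other on
Cheeger gradients. Bj\"orn--Bj\"orn--Latvala~\cite[Theorem~1.1]{BBL2} proved
the Cheeger case of the following theorem.

\begin{thm}\label{thm-cartan}
\textup{(Cartan property)}
Let $E\subset X$ be thin at $x_0\in\overline{E}\setm E$. Then some ball centred
at $x_0$ carries a bounded positive Cheeger superharmonic function $u$ with
\[
 u(x_0)<\liminf_{E\ni x\to x_0}u(x).
\]
The same is true for superharmonic functions based on upper gradients.
\end{thm}

For upper gradients the statement was left open in \cite{BBL1} and \cite{BBL2}.
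A weak form, with $u$ replaced by the maximum of two superharmonic functions,
was obtained in \cite{BBL1}.

The proof in \cite{BBL2} follows the Euclidean pattern. The equation associates
a Riesz measure with a capacitary potential. This measure is bounded in terms
of capacity by solving auxiliary equations with measure data, and the bound is
inserted into the Wolff potential estimate from
Bj\"orn--MacManus--Shanmugalingam~\cite{BMS}. Most of the difficulty lies in
that estimate, which goes back to \cite{KiMa}. Other proofs of it have been
given by Trudinger--Wang~\cite{TW} and Korte--Kuusi~\cite{KK}, and on metric
spaces by Hara~\cite{Hara} and Yang~\cite{Yang}. All of them work with the
equation and its Riesz measure.

We use none of these steps. Instead we prove the following estimate from the
basic theory of the obstacle problem and the interior weak Harnack
inequalities. Here and below, $B_\rho=B(x_0,\rho)$ and
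\begin{equation}\label{eq-gamma}
 \gamma_E(\rho)=\biggl(\frac{\cp(E\cap B_\rho,B_{2\rho})}
 {\cp(B_\rho,B_{2\rho})}\biggr)^{1/(p-1)}.
\end{equation}

\begin{thm}\label{thm-est}
Let $E\subset X$, $x_0\in X$ and $0<r<\frac16\diam X$. In either theory, the
capacitary potential $u$ of $E\cap B_r$ in $B_{2r}$ satisfies
\[
 u(x_0)\le C\gamma_E(r)+C\int_0^r\gamma_E(\rho)\,\frac{d\rho}{\rho},
\]
where $C$ does not depend on $E$, $x_0$ or $r$.
\end{thm}

For Cheeger potentials, estimates of this type are known, see
J.~Bj\"orn~\cite{JB-Matsue} and the proof of Theorem~1.1 in \cite{BBL2}.
Our argument is contained in Section~\ref{sect-est}. One auxiliary obstacle
problem gives an inequality between the infima of $u$ over three concentric
balls, and one integration of this inequality gives the theorem.
From Trudinger--Wang~\cite{TW} we borrow the idea of passing to a smaller
function which is $p$-harmonic in an annulus, where Harnack's inequality can be
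applied. What we believe to be new is the energy comparison which replaces the
Riesz measure, together with the three-ball inequality it leads to.

The next two results are Theorem~1.2 and Corollary~1.3 in \cite{BBL2}.
For the nonlinear theory on $\R^n$, see Hedberg--Wolff~\cite{HW}.

\begin{thm}\label{thm-choquet}
\textup{(Choquet property)}
Let $E\subset X$ and $\eps>0$. Then the set of points in $X$ at which $E$ is
thin is contained in an open set $G$ with $C_p(E\cap G)<\eps$.
\end{thm}

\begin{cor}\label{cor-kellogg}
\textup{(Fine Kellogg property)}
Every $E\subset X$ satisfies
\[
 C_p(\{x\in E: E\text{ is thin at }x\})=0.
\]
\end{cor}

We deduce them as in Mal\'y--Ziemer~\cite{MZ} and \cite{BBL2}, except that
Theorem~\ref{thm-est} makes it unnecessary to treat isolated points and points
of positive capacity separately. If upper gradients are used throughout, then
Cheeger's differentiation theorem does not enter at all. A more elementary
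proof of the fine Kellogg property was asked for in
Bj\"orn--Bj\"orn--Latvala~\cite{BBL3}.

Theorem~\ref{thm-est} also gives the necessity part of the following criterion.

\begin{cor}\label{cor-wiener}
\textup{(Wiener criterion)}
Let $\Om$ be a bounded open set with $C_p(X\setm\Om)>0$. In either theory,
$x_0\in\partial\Om$ is regular if and only if $X\setm\Om$ is not thin at $x_0$.
\end{cor}

The sufficiency is known from \cite{BMS} and J.~Bj\"orn~\cite{JB-Matsue},
\cite{JB-fine}, and the necessity in the Cheeger case from \cite{JB-Matsue}.
For upper gradients the necessity is stated as open in \cite{BBL1} and
\cite{BBL2}, and we know of no earlier proof. A weaker necessary condition is
due to J.~Bj\"orn~\cite{JB-nec}.

\section{Notation and preliminaries}

\emph{In all that follows, $1<p<\infty$, the space $X$ is complete, and $\mu$
is a doubling complete Borel measure, positive and finite on balls, which
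supports a $p$-Poincar\'e inequality with dilation constant $\lambda\ge1$.}

\medskip

We disregard the trivial case when $X$ is a single point. Our terminology is
that of the monograph Bj\"orn--Bj\"orn~\cite{BBbook}, where the facts in this
section and the next can be found.

Thus $g_f$ is the minimal $p$-weak upper gradient of $f$, $\Np(X)$ is the
Newtonian space, and $C_p$ is the Sobolev capacity, which is countably
subadditive. The abbreviation q.e.\ means outside a set of $C_p$-capacity zero.
The space $\Np_0(\Om)$ consists of the functions in $\Np(X)$ which vanish
(q.e.)\ outside $\Om$, identified with their restrictions to $\Om$.
Every $f\in\Np(X)$ is \emph{quasicontinuous}: there are open sets $V$ with
$C_p(V)$ arbitrarily small such that $f|_{X\setm V}$ is continuous.

To treat the two theories together, we let $|\nabla f|$ stand either always for
$g_f$ or always for the length $|Df|$ of the Cheeger gradient \cite{Cheeger}.
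For locally Newtonian $f$ and $h$, and $a,b,c\in\R$, we have
\begin{alignat}{2}
 |\nabla(af+bh)|&\le|a|\,|\nabla f|+|b|\,|\nabla h| &\quad&\text{a.e.},
 \label{eq-sublin}\\
 |\nabla f|&=|\nabla h| &&\text{a.e. in }\{f-h=c\}. \label{eq-local}
\end{alignat}
These are basic properties of $g_f$. They hold for $|Df|$ because $D$ is linear
and $g_f/C\le|Df|\le Cg_f$ a.e. Constants denoted by $C$ may change between
occurrences, and depend only on $p$, on the doubling and Poincar\'e constants
and on the constant in this last comparison.

For $F\subset\Om$, where $\Om$ is bounded and open, put
\[
 I(f)=\int_X|\nabla f|^p\,d\mu
 \quad\text{and}\quad
 \Capa(F,\Om)=\inf_f I(f),
\]
with the infimum over all \emph{admissible} $f$, that is, all
$f\in\Np_0(\Om)$ with $f\ge1$ q.e.\ in $F$. This quantity increases with $F$
and decreases with $\Om$. The choice $|\nabla f|=g_f$ gives the
\emph{variational capacity} $\cp(F,\Om)$, and for both choices $\Capa$ is
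comparable to $\cp$.

If $F\Subset\Om$, then $\cp(F,\Om)$ is the infimum of $\cp(G,\Om)$ over open
sets $G$ with $F\subset G\subset\Om$. We refer to this as \emph{outer
regularity}. For $F\subset B_\rho$, Proposition~6.16 and Lemma~11.22 in
\cite{BBbook} give
\begin{alignat}{2}
 \frac{\mu(F)}{C\rho^p}\le\cp(F,B_{2\rho})&\le\frac{C\mu(B_\rho)}{\rho^p}
 &\quad&\text{if }\rho<\tfrac16\diam X, \label{eq-cap}\\
 \cp(F,B_{2\rho})&\le C\cp(F,B_{16\rho})
 &&\text{if $\rho$ is small enough}. \label{eq-cap16}
\end{alignat}

\begin{deff}
The set $E$ is \emph{thin} at $x_0$ if
$\int_0^1\gamma_E(\rho)\,d\rho/\rho<\infty$, where $\gamma_E(\rho)$ is read as
$1$ if the denominator in \eqref{eq-gamma} vanishes.
\end{deff}

\section{Superminimizers and superharmonic functions}

Everything in this section is valid for both meanings of $|\nabla f|$, see
Kinnunen--Martio~\cite{KM} and \cite[Chapters~7--9 and Appendix~B.2]{BBbook}.

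Let $\Om$ be open. We call $u\in\Np_{\rm loc}(\Om)$ a \emph{superminimizer} if
\[
 \int_{\{\phi\ne0\}}|\nabla u|^p\,d\mu
 \le\int_{\{\phi\ne0\}}|\nabla(u+\phi)|^p\,d\mu
\]
for all Lipschitz $\phi\ge0$ with compact support in $\Om$, and a
\emph{minimizer} if this holds without the sign restriction. We say that $u$ is
\emph{regularized} if
\[
 u(x)=\lim_{\rho\to0}\essinf_{B(x,\rho)}u\quad\text{for all }x\in\Om.
\]
The infimum and the essential infimum of such a function agree on every open
subset of $\Om$. A bounded function is \emph{superharmonic} precisely when it
is a regularized superminimizer. We shall not meet unbounded ones.

Let $G\ne\emptyset$ be bounded and open with $C_p(X\setm G)>0$. For
$f\in\Np(G)$ and $\psi:G\to[-\infty,\infty]$, the \emph{obstacle problem} asks
for a minimum of $\int_G|\nabla v|^p\,d\mu$ over
\[
 \K_{\psi,f}(G)=\{v\in\Np(G): v-f\in\Np_0(G),\ v\ge\psi\text{ q.e. in }G\}.
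\]
If this class is nonempty, exactly one regularized function attains the
minimum. We call it \emph{the solution for} $\K_{\psi,f}(G)$. It is a
superminimizer in $G$. When $f\in\Np(X)$, we extend the members of the class by
$f$ outside $G$, and the solution then minimizes $I$. A regularized
superminimizer $u$ in $\Om\Supset G$ is the solution for $\K_{u,u}(G)$.

\begin{lem}\label{lem-comp}
\textup{(Comparison principle, \cite[Lemma~8.30]{BBbook})}
Let $u_j$ be the solution for $\K_{\psi_j,f_j}(G)$, $j=1,2$. If
$\psi_1\le\psi_2$ q.e.\ in $G$ and $(f_1-f_2)_+\in\Np_0(G)$, then
$u_1\le u_2$ everywhere in $G$.
\end{lem}

The \emph{capacitary potential} of $F\Subset G$ in $G$ is the solution $u$ for
$\K_{\chi_F,0}(G)$. It is superharmonic in $G$ and satisfies $0\le u\le1$ and
$I(u)=\Capa(F,G)$. Moreover, $u=1$ q.e.\ in $F$, and hence everywhere in the
interior of $F$.

The following interior estimates originate in
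Kinnunen--Shanmugalingam~\cite{KS} and \cite{KM}. For this formulation see
\cite[Chapter~8]{BBbook} or \cite[Section~3]{BBL1}.

\begin{thm}\label{thm-harnack}
\textup{(Weak Harnack inequalities)}
There are $q>0$ and $C$ such that, for every ball $B$,
\[
 \esssup_B v\le C\biggl(\frac1{\mu(2B)}\int_{2B}v^q\,d\mu\biggr)^{1/q}
\]
if $v$ is a nonnegative minimizer in $2B$, and
\[
 \biggl(\frac1{\mu(2B)}\int_{2B}v^q\,d\mu\biggr)^{1/q}\le C\essinf_B v
\]
if $v$ is a nonnegative superminimizer in $50\lambda B$.
\end{thm}

\section{Estimates for capacitary potentials}
\label{sect-est}

\emph{In this section we fix $x_0\in X$ and put $\sigma=1/(50\lambda)$.}

\medskip

Two short lemmas prepare for the proof of Theorem~\ref{thm-est}. The first is
a familiar combination of the weak Harnack inequalities, cf.\ \cite{BBL1} and
\cite{TW}.

\begin{lem}\label{lem-annulus}
There is $A\ge1$, independent of $x_0$ and $\rho$, with the following property.
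If $v\ge0$ is a regularized superminimizer in $B_\rho$ and a minimizer in
$B_\rho\setm\overline{B_{\sigma\rho/4}}$, then
\[
 v\le A\inf_{B_{\sigma\rho}}v
 \quad\text{in }B_{\sigma\rho}\setm B_{\sigma\rho/2}.
\]
\end{lem}

\begin{proof}
For $y$ in this annulus, the ball $B'=B(y,\sigma\rho/4)$ misses
$\overline{B_{\sigma\rho/4}}$, and $B'\subset B_{2\sigma\rho}\subset12B'$.
By Theorem~\ref{thm-harnack} and doubling,
\[
 v(y)^q\le\frac{C}{\mu(B')}\int_{B'}v^q\,d\mu
 \le\frac{C}{\mu(B_{2\sigma\rho})}\int_{B_{2\sigma\rho}}v^q\,d\mu
 \le C\inf_{B_{\sigma\rho}}v^q. \qedhere
\]
\end{proof}

The second lemma says that a function which falls short of admissibility by
$\delta$ can be repaired at a cost linear in $\delta$. The competitor is a
piecewise linear substitute for $(w^p+p\delta f^p)^{1/p}$, which is suggested
by the well-known hidden convexity of the $p$-energy, see e.g.\
Belloni--Kawohl~\cite{BK}.

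\begin{lem}\label{lem-repair}
Let $F\subset E\Subset\Om$, where $\Om$ is bounded and open, and let
$0<\delta\le1$. If $w\in\Np_0(\Om)$ satisfies $w\ge1$ q.e.\ in $E\setm F$ and
$w\ge1-\delta$ q.e.\ in $F$, then
\[
 \Capa(E,\Om)\le I(w)+p\delta\Capa(F,\Om).
\]
\end{lem}

\begin{proof}
Let $f$ be admissible for $\Capa(F,\Om)$ and put $\theta=1-\delta$. Then
\[
 z=\max\{w,\ \theta^{p-1}w+(1-\theta^p)f\}
\]
is admissible for $\Capa(E,\Om)$. Since $\theta^p+(1-\theta^p)=1$, H\"older's
inequality for sums of two terms gives
\[
 \bigl(\theta^{p-1}|\nabla w|+(1-\theta^p)|\nabla f|\bigr)^p
 \le|\nabla w|^p+(1-\theta^p)|\nabla f|^p.
\]
The right-hand side also dominates $|\nabla w|^p$, so by \eqref{eq-sublin} and
\eqref{eq-local} it dominates $|\nabla z|^p$ a.e. Now integrate, use
$1-\theta^p\le p\delta$ and take the infimum over $f$.
\end{proof}

We come to the main step. It is essential that the constant $A$, taken from
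Lemma~\ref{lem-annulus}, does not depend on $\tau$.

\begin{prop}\label{prop-three}
\textup{(Three-ball inequality)}
Let $u$ be the capacitary potential of $E\subset B_r$ in $B_{2r}$, where
$r<\frac16\diam X$, and put $m(\rho)=\inf_{B_\rho}u$. If $0<\tau\le\sigma/4$
and $0<\rho\le r$, then
\[
 m(\tau\rho)-m(\rho)\le A\bigl(m(\sigma\rho)-m(\rho)\bigr)
 +\biggl(\frac{p\Capa(E\cap B_\rho,B_{2\rho})}
 {\Capa(B_{\tau\rho},B_{2\rho})}\biggr)^{1/(p-1)}.
\]
\end{prop}

\begin{proof}
Put
\[
 M=m(\rho)+A\bigl(m(\sigma\rho)-m(\rho)\bigr)\ge0
 \quad\text{and}\quad
 \delta=m(\tau\rho)-M\le1.
\]
We have to estimate $\delta$, and may assume that $\delta>0$.

Let $\psi=m(\tau\rho)$ in $B_{\tau\rho}$ and $\psi=-\infty$ elsewhere. The class
$\K=\K_{\psi,u}(B_\rho)$ contains $u$. Let $v$ be the solution for $\K$. It is
a minimizer in $B_\rho\setm\overline{B_{\tau\rho}}$, where there is no obstacle.
Comparison with the solutions $m(\rho)$ for $\K_{-\infty,m(\rho)}(B_\rho)$ and
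$u$ for $\K_{u,u}(B_\rho)$ gives $m(\rho)\le v\le u$ in $B_\rho$.
Lemma~\ref{lem-annulus}, applied to $v-m(\rho)$, therefore shows that
\[
 v\le M\quad\text{in }B_{\sigma\rho}\setm B_{\sigma\rho/2}.
\]
This allows us to cut off the top of $v$ inside the annulus. Let
\[
 \phi=(v-M)_+\chi_{B_{\sigma\rho}}\quad\text{and}\quad h=v-\phi.
\]
Then $\phi\in\Np_0(B_\rho)$, since $\phi=\eta(v-M)_+$ for a Lipschitz function
$\eta$ equal to $1$ in $B_{\sigma\rho/2}$ and to $0$ outside $B_{\sigma\rho}$.
We have $\phi\ge\delta$ and $h=M$ q.e.\ in $B_{\tau\rho}$, while $h=u$ outside
$B_\rho$. Applying \eqref{eq-local} in $\{\phi>0\}$ and in $\{\phi=0\}$, we get
\begin{equation}\label{eq-top}
 I(v)-I(h)=I(\phi)\ge\delta^p\Capa(B_{\tau\rho},B_{2\rho}).
\end{equation}

Next we move the layer $\zeta=\min\{u-h,\delta\}\in\Np_0(B_\rho)$ from $u$ to
$h$. At each point, the pair $(h+\zeta,u-\zeta)$ equals either $(u,h)$ or
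$(h+\delta,u-\delta)$. Hence, by \eqref{eq-local},
\begin{equation}\label{eq-swap}
 I(h+\zeta)+I(u-\zeta)=I(h)+I(u).
\end{equation}
The function $h+\zeta=\min\{u,h+\delta\}$ equals $u$ outside $B_\rho$ and is at
least $m(\tau\rho)$ q.e.\ in $B_{\tau\rho}$. It thus belongs to $\K$, so
\[
 I(v)\le I(h+\zeta).
\]
The function $u-\zeta$ equals $u$ outside $B_\rho$ and is at least $u-\delta$
everywhere. Lemma~\ref{lem-repair} with $F=E\cap B_\rho$, together with
$B_{2\rho}\subset B_{2r}$, yields
\[
 I(u)=\Capa(E,B_{2r})\le I(u-\zeta)+p\delta\Capa(E\cap B_\rho,B_{2\rho}).
\]
Adding the last two inequalities and using \eqref{eq-swap}, we obtain
\[
 I(v)-I(h)\le p\delta\Capa(E\cap B_\rho,B_{2\rho}).
\]
In view of \eqref{eq-top}, this is the required bound for $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-est}]
We may assume that $E\subset B_r$. Choose $\tau=\sigma^{2A}\le\sigma/4$.
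By \eqref{eq-cap} and doubling,
$\cp(B_\rho,B_{2\rho})\le C\Capa(B_{\tau\rho},B_{2\rho})$ for $0<\rho\le r$.
Proposition~\ref{prop-three} thus gives
\begin{equation}\label{eq-three}
 m(\tau\rho)-m(\rho)\le A\bigl(m(\sigma\rho)-m(\rho)\bigr)+C\gamma_E(\rho).
\end{equation}
The function $m$ is nonnegative and nonincreasing, and $m(\rho)\to u(x_0)$ as
$\rho\to0$ because $u$ is regularized. As in Frullani's integral, a change of
variables shows that for $0<s<1$,
\begin{align*}
 \int_0^r\bigl(m(s\rho)-m(\rho)\bigr)\frac{d\rho}{\rho}
 &=\lim_{\eps\to0}\int_{s\eps}^{\eps}m(\rho)\frac{d\rho}{\rho}
   -\int_{sr}^r m(\rho)\frac{d\rho}{\rho}\\
 &=\int_{sr}^r\bigl(u(x_0)-m(\rho)\bigr)\frac{d\rho}{\rho}.
\end{align*}
Integrating \eqref{eq-three} and using this with $s=\tau$ and $s=\sigma$,
we find that
\[
 \bigl(u(x_0)-m(\tau r)\bigr)\log\frac1\tau
 \le Au(x_0)\log\frac1\sigma+C\int_0^r\gamma_E(\rho)\frac{d\rho}{\rho}.
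\]
Since $A\log(1/\sigma)=\frac12\log(1/\tau)$, it follows that
\[
 u(x_0)\le2m(\tau r)+C\int_0^r\gamma_E(\rho)\frac{d\rho}{\rho}.
\]
Finally, if $\delta:=m(\tau r)>0$, then \eqref{eq-local} and
Lemma~\ref{lem-repair}, with $F=E$ and $w=(u-\delta)_+$, give
\[
 \delta^p\Capa(B_{\tau r},B_{2r})\le I(\min\{u,\delta\})=I(u)-I(w)
 \le p\delta\Capa(E,B_{2r}).
\]
Hence $m(\tau r)\le C\gamma_E(r)$, which completes the proof.
\end{proof}

\begin{cor}\label{cor-small}
If $E$ is thin at $x_0$, then there is $0<r<\frac16\diam X$ such that the
capacitary potential $u$ of $E\cap B_r$ in $B_{2r}$ satisfies $u(x_0)<1$.
\end{cor}

\begin{proof}
Thinness implies that $\liminf_{r\to0}\gamma_E(r)=0$ and that the integral in
Theorem~\ref{thm-est} tends to $0$ with $r$.
\end{proof}

\section{The Cartan, Choquet and Kellogg properties}

A capacitary potential of $E$ need only equal $1$ q.e.\ in $E$, so for the
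Cartan property we first enlarge $E$ to an open set. This reduction is
standard, cf.\ \cite[Lemma~4.7]{BBL1}, and we prove it for completeness.

\begin{lem}\label{lem-open}
If $E$ is thin at $x_0\notin E$, then so is some open set $G\supset E$.
\end{lem}

\begin{proof}
Let $r_j=2^{-j}$. By outer regularity there are open sets $G_j$ with
$E\cap B_{r_j}\subset G_j\subset B_{4r_j}$ and
\[
 \cp(G_j,B_{4r_j})\le\cp(E\cap B_{r_j},B_{4r_j})+\mu(B_{r_j}).
\]
The set
\[
 G=(X\setm\{x_0\})\cap\bigcap_{j=1}^\infty
 \bigl(G_j\cup(X\setm\overline{B_{r_j/2}})\bigr)
\]
contains $E$. It is open, since near any $x\ne x_0$ only finitely many of the
intersected sets impose a restriction. Given a small $\rho$, choose $j$ with
$2\rho\le r_j<4\rho$. Then $G\cap B_\rho\subset G_j$, and \eqref{eq-cap16} gives
\[
 \cp(G\cap B_\rho,B_{2\rho})\le C\cp(G_j,B_{4r_j})
 \le C\cp(E\cap B_{4\rho},B_{8\rho})+C\mu(B_{4\rho}).
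\]
By \eqref{eq-cap} and doubling,
$\gamma_G(\rho)\le C\gamma_E(4\rho)+C\rho^{p/(p-1)}$, so $G$ is thin at $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-cartan}]
Take $G$ from Lemma~\ref{lem-open}, and let $r$ and $u$ be given by
Corollary~\ref{cor-small} applied to $G$, in the theory under consideration.
Then $u(x_0)<1$, whereas $u=1$ throughout the open set
$G\cap B_r\supset E\cap B_r$. Thus $1+u$ is a bounded positive superharmonic
function in $B_{2r}$ with the desired property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-choquet}]
Let $U_1,U_2,\ldots$ be the balls with centres in a countable dense subset of
$X$ and rational radii less than $\frac16\diam X$. Let $u_j$ be the capacitary
potential of $E\cap U_j$ in $2U_j$. By quasicontinuity there are open sets
$V_j$ such that $C_p(V_j)<2^{-j}\eps$ and $u_j|_{X\setm V_j}$ is continuous.
Then
\[
 G=\bigcup_{j=1}^\infty\bigl(\{x\in U_j:u_j(x)<1\}\cup V_j\bigr)
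\]
is a union of open sets. As $u_j=1$ q.e.\ in $E\cap U_j$, we have
$C_p(E\cap G)\le\sum_j C_p(V_j)<\eps$.

Suppose that $E$ is thin at $x_0$, and take $r$ and $u$ from
Corollary~\ref{cor-small}. Choose $j$ with $x_0\in U_j$ and $2U_j\subset B_r$.
Since $u$ is the solution for $\K_{u,u}(2U_j)$ and $u\ge\chi_{E\cap U_j}$ q.e.,
Lemma~\ref{lem-comp} gives $u_j(x_0)\le u(x_0)<1$. Hence $x_0\in G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-kellogg}]
For each $\eps>0$, the set in question lies in the set $E\cap G$ from
Theorem~\ref{thm-choquet}, and so has capacity less than $\eps$.
\end{proof}

\section{The Wiener criterion}

Let $\Om$ be as in Corollary~\ref{cor-wiener}, and write $H_\Om f$ for the
solution for $\K_{-\infty,f}(\Om)$. A point $x_0\in\partial\Om$ is
\emph{regular} if $H_\Om f(y)\to f(x_0)$ as $\Om\ni y\to x_0$, for every
Lipschitz function $f$. Regularity is local: $x_0$ is regular for $\Om$ if and
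only if it is regular for $\Om\cap B_r$, whatever the radius $r>0$, see
Bj\"orn--Bj\"orn~\cite[Theorem~6.1]{BB}.

\begin{proof}[Proof of Corollary~\ref{cor-wiener}]
If $X\setm\Om$ is not thin at $x_0$, then $x_0$ is regular by \cite{BMS},
\cite{JB-Matsue} and \cite{JB-fine}; see also \cite[Theorem~11.24]{BBbook}.

Conversely, suppose that $E=X\setm\Om$ is thin at $x_0$, and take $r$ and $u$
from Corollary~\ref{cor-small}. Put $G=\Om\cap B_r$ and
$f=(1-d(\,\cdot\,,x_0)/r)_+$. Then $f\le u$ q.e.\ outside $G$, so
$(f-u)_+\in\Np_0(G)$, and Lemma~\ref{lem-comp} gives $H_Gf\le u$ in $G$.
If $x_0$ were regular for $\Om$, and thus for $G$, we would get $u(y)\to1$ as
$G\ni y\to x_0$. Since $u=1$ a.e.\ in $B_r\setm G$ and $u$ is regularized, this
would force $u(x_0)=1$, contrary to the choice of $r$.
\end{proof}

\end{document}
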